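\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\begin{center}
{\bf\Large Ultrametric and Euclidean free fields at complex temperature:\\[1mm]
the exact order of all absolute replica moments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $Z$ be the partition function of a logarithmically correlated Gaussian
field at a non-real temperature. We determine $\E|Z|^p$ up to a bounded factor
for every $p>0$, in all four phases and on all their boundaries. The answer is
the same on Cayley trees and on compact manifolds of any dimension. With a
lattice cutoff, $Z$ divided by its typical size has a density bounded uniformly
in the cutoff. This gives the order of the moments with $-2<p<0$, while those
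with $p\le-2$ are infinite. For the string with $1<c<25$ we obtain the growth
of the absolute functional integral and the exact condition for its
convergence in each genus.
\end{abstract}

The random energy model (REM) \cite{D80} has the same free energy as the
directed polymer on a Cayley tree \cite{DS} and as a particle in a 2d free
field \cite{CMW,CLD}. It has been solved for a finite number of replicas
\cite{GD} and at complex temperature \cite{D91,DES}. Saakian \cite{S00}
proposed to replace the world sheet of a string by an ultrametric space, and to
read off the phases of the string from a REM with both of these features. In
\cite{S03} he derived the four phases of such a REM. He stated as hypotheses
that the answer on a tree is independent of the branching number and that it
describes the 2d field. At complex temperature the usual Gaussian comparison
inequalities do not apply, because the terms of the partition function cancel.

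Rigorous work at complex temperature includes limit laws for the REM
\cite{KK}, for branching Brownian motion \cite{MRV,HK} and for multiplicative
chaos \cite{LRV,Lac}. Conditions for boundedness in $L^p$ in the high
temperature region are given in \cite{LRV,JSV,ILL}, and subcritical imaginary
chaos is known to have a smooth density \cite{AJJ}. Here we find the exact
order of the absolute moments in the whole phase diagram. For these moments and
integer branching numbers, this proves the equivalence proposed in
\cite{S00,S03}, with an accuracy of $O(1)$ in $\ln\E|Z|^p$.

We treat ultrametric and Euclidean spaces together. Fix $d>0$, $0<\alpha\le1$
and a large constant $A$. Let $(\Sigma,\rho)$ be a metric space with a measure
$m$ such that closed balls satisfy $m(B(x,r))\le Ar^d$ for all $r$, and
$m(B(x,r))\ge r^d/A$ for $r\le1$. The field with cutoff $e^{-s}$ is
\begin{equation}\label{field}
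X_s(x)=G(x)+\int_0^s\!\!\int_\Sigma K_u(x,y)\,\Xi(dy\,du).
\end{equation}
Here $\Xi$ is white noise of intensity $m(dy)du$, and $G$ is an independent
centred Gaussian field with standard deviation at most $A$, whose increments
have standard deviation at most $A\rho^\alpha$. With $\|\cdot\|$ the norm of
$L^2(m)$, the real kernel $K$ satisfies
\begin{equation}\label{K}
\begin{aligned}
&|K_u(x,y)|\le Ae^{du/2}\,\mathbf 1\{\rho(x,y)\le e^{-u}\},
&&\|K_u(x,\cdot)-K_u(x',\cdot)\|\le A\,(e^u\rho(x,x'))^\alpha,\\
&\big|\,\|K_u(x,\cdot)\|^2-1\big|\le Ae^{-\alpha u},
&&\textstyle\int K_u(x,y)\,m(dy)=\ell_u\ge e^{-du/2}/A,
\end{aligned}
\end{equation}
where $\ell_u$ does not depend on $x$. Integration over $u$ gives the correlator
\begin{equation}\label{cov}
\E X_s(x)X_{s'}(x')=\min\{s,s',\ln_+(1/\rho(x,x'))\}+O(1).
\end{equation}
We write $\F_s$ for the $\sigma$-field generated by $G$ and the noise with
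$u\le s$.

The ultrametric example is the boundary of the $q$-ary tree, $q\ge2$, with the
uniform measure and $\rho=q^{-j/d}$, where $j$ is the level of the last common
node. Let $K_u(x,\cdot)$ be the indicator of $B(x,e^{-u})$, normalized in
$L^2$, and let $G=0$. When $td/\ln q$ is an integer, $X_t$ is the energy of the
directed polymer with that many levels and independent Gaussian links.

The Euclidean example is a closed Riemannian manifold of dimension $d$. Put
$P=\sqrt{-\Delta}$. As in \cite{Bau}, take a real even function $F$ with
$F(0)>0$ and $\hat F\in C_c^\infty(-1,1)$, and let
$K_u={\rm const}\cdot e^{-du/2}F(e^{-u}P)$. The support condition in (\ref{K})
is the finite speed of wave propagation. The last condition holds because
$P1=0$. The other bounds follow from the local Weyl law \cite{Hor} and its
standard gradient version. Put
$\chi(\lambda)=\int_\lambda^\infty r^{d-1}F^2dr\big/\int_0^\infty r^{d-1}F^2dr$.
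On non-constant modes the noise term of $X_t$ has covariance
$C_dP^{-d}[\chi(e^{-t}P)-\chi(P)]$, where $C_2=2\pi$. Give $G$ the smooth
covariance $C_dP^{-d}\chi(P)$ on these modes. For $d=2$, $X_t$ is then the
massless free field with a spectral cutoff, plus an independent constant mode
of bounded variance. This mode changes each moment below by a bounded factor.

The partition function is
\begin{equation}\label{Z}
Z_t=\int f(x)\,e^{\gamma X_t(x)}\,\nu(dx),\qquad \gamma=a+ib .
\end{equation}
By symmetry we take $a\ge0$. The complex weight $f$ is supported in a ball of
radius $A$, with $1/A\le\sup|f|\le A$ and $|f(x)-f(x')|\le A\rho(x,x')^\alpha$.
On a compact space one can take $f=1$. The measure $\nu$ satisfies
$\nu(B(x,r))\le Ar^d$ for $r\ge e^{-t}$ and $\nu(B(x,r))\ge r^d/A$ for
$Ae^{-t}\le r\le1$. In particular $\nu=m$ is allowed.

We call $\nu$ a \emph{lattice} if it consists of atoms with masses between
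$e^{-dt}/A$ and $Ae^{-dt}$, and the increments $X_t-X_{t-1/A}$ at different
atoms are independent. The end points of the tree form a lattice. On a manifold
one can take any maximal $3e^{1-t}$-separated set, weighted by the volumes of
its cells.

Our assumptions are scale invariant. The field $X_{k+s}-X_k$ satisfies them
with metric $e^k\rho$, measures $e^{dk}m$ and $e^{dk}\nu$, and cutoff $t-k$. We
call this the system rescaled at level $k$. The symbols $\lesssim,\asymp$ and
the positive constants $C,\delta,t_0$ depend only on $d,\alpha,A$ and the
exponents under consideration.

Put $\beta_c=\sqrt{2d}$. Let $p_*=d/a^2$ for $2a\le\beta_c$, with $p_*=\infty$
at $a=0$, and let $p_*=\beta_c/a$ for $2a\ge\beta_c$. For $p>0$ define
$\varphi_0=p(a^2-b^2)/2$, and define $\varphi,\kappa,\kappa'$ by the table
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|l|c|c|c}
\text{row}&\text{range}&\varphi&\kappa&\kappa'\\ \hline
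1&2a<\beta_c,\ p<p_*&p(a^2-d/2)&0&p/2\\
2&2a<\beta_c,\ p=p_*&p(a^2-d/2)&1&1+p/2\\
3&2a=\beta_c,\ p<2&0&-p/4&p/4\\
4&2a=\beta_c,\ p=2&0&0&1\\
5&2a>\beta_c,\ p<p_*&p(a\beta_c-d)&-3pa/(2\beta_c)&0\\
6&2a>\beta_c,\ p=p_*&p(a\beta_c-d)&-1/2&1/2\\
7&p>p_*&p^2a^2/2-(p-1)d&0&1
\end{array}
\]

\medskip\noindent{\bf Theorem 1.} {\it For $b\ne0$, $p>0$ and $t\ge t_0$,}
\begin{equation}\label{main}
\E|Z_t|^p\asymp
\begin{cases}
t^{\kappa}e^{\varphi t}&\text{if }a\ge\beta_c\text{ or }\varphi>\varphi_0,\\
t^{\kappa'}e^{\varphi_0t}&\text{if }a<\beta_c\text{ and }\varphi=\varphi_0,\\
e^{\varphi_0t}&\text{if }a<\beta_c\text{ and }\varphi<\varphi_0.
\end{cases}
\end{equation}

The last case is the paramagnetic phase. In the first case, rows 1, 5 and 7 are
the Lee--Yang--Fisher, spin glass and correlated phases. The exponential rates
are those of the REM \cite{S03}, less the term $pd$ that comes from the
normalization of $\nu$. For $p<p_*$ the right side of (\ref{main}) equals
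$\sigma_t^{\,p}$, with $\sigma_t$ independent of $p$. The Paley--Zygmund
inequality then gives
\begin{equation}\label{PZ}
\Prob(|Z_t|\ge\delta\sigma_t)\ge\delta .
\end{equation}
In the spin glass phase $\sigma_t$ contains the factor $t^{-3a/(2\beta_c)}$,
whereas the REM has $t^{-a/(2\beta_c)}$ \cite{KK}. Thus the tree reproduces the
Euclidean field up to constants, and the REM in general only at exponential
order.

\medskip\noindent{\bf Theorem 2.} {\it Let $b\ne0$ and let $\nu$ be a lattice.
For every integer $N\ge1$ and $t\ge t_0(N)$,
\begin{equation}\label{char}
\big|\E e^{i\re(\zeta Z_t)}\big|\le C_N(\sigma_t|\zeta|)^{-N},
\qquad\zeta\in\mathbb C .
\end{equation}
For $t\ge t_0$, the variable $Z_t/\sigma_t$ has a density bounded uniformly in
$t$. Moreover $\E|Z_t|^p\asymp\sigma_t^{\,p}$ for $-2<p<0$, and
$\E|Z_t|^p=\infty$ for $p\le-2$.}
\medskip

The threshold $-2$ was found in \cite{S03} for the Lee--Yang--Fisher phase of
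the REM. Theorem 2 shows that it holds in every phase.

We shall reduce Theorem 1 to a problem at the real inverse temperature $2a$.
Three standard tools are needed. The first is Kahane's inequality \cite{Kah}.
Let $Y,Y'$ be centred Gaussian fields on a finite measure space, whose
variances differ by at most $C$. If ${\rm Cov}\,Y\le{\rm Cov}\,Y'+C$ pointwise,
then $\E(\int e^{Y'})^\mu\lesssim\E(\int e^{Y})^\mu$ for $0<\mu\le1$. If
$|{\rm Cov}\,Y-{\rm Cov}\,Y'|\le C$, the two moments are comparable for every
real $\mu$.

Fix a ball $D$ and let $N_k$ be a maximal $e^{-k}$-separated subset of $D$, so
that $\#N_k\asymp e^{dk}$. Put
\[
T_k(\beta)=\sum_{x\in N_k}e^{\beta X_k(x)} .
\]
By (\ref{cov}) and Kahane's inequality, inside a moment of a positive integral
we may replace $X_s(x)$ by $X_k(x')$ whenever $|s-k|$ and $e^k\rho(x,x')$ are
bounded. We may therefore pass between integrals over balls and the sums
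$e^{-dk}T_k$, also simultaneously for all $k$. This costs a constant and a
change of the ball, and we do it without further comment.

The second tool is the martingale in the cutoff, used as in \cite{Lac}. Let
$W_s(x)=\E[f(x)e^{\gamma X_t(x)}|\F_s]$, so that
$|W_s|^2\asymp|f|^2e^{2aX_s+(a^2-b^2)(t-s)}$. It\^o's formula gives
\begin{equation}\label{ito}
Z_t=\int W_0\,d\nu+\int_0^t\!\!\int H_s(y)\,\Xi(dy\,ds),\qquad
H_s(y)=\gamma\int K_s(x,y)W_s(x)\,\nu(dx).
\end{equation}
By (\ref{K}) and the Cauchy--Schwarz inequality,
$\|H_s\|^2\le Ce^{-ds}\int|W_s|^2d\nu$. The Burkholder--Davis--Gundy (BDG)
inequality for continuous martingales then gives, for every $p>0$ and with
$n=\lfloor t\rfloor$,
\begin{equation}\label{upper}
\E|Z_t|^p\lesssim\E S_n^{p/2},\qquad
S_n=\sum_{k=0}^ne^{(a^2-b^2)(n-k)-2dk}\,T_k(2a).
\end{equation}
The same argument applies to a finite sum $\sum_k\omega_kT_k(\beta)$ with real
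$\beta$ and $\omega_k\ge0$, once it is written as an integral against $m$. It
gives
\begin{equation}\label{double}
\E\Big(\sum_k\omega_kT_k(\beta)\Big)^\mu\lesssim
\E\Big(\sum_k\tilde\omega_k^2\,T_k(2\beta)\Big)^{\mu/2},\qquad
\tilde\omega_k=\sum_{j\ge k}\omega_j\,e^{(d+\beta^2/2)(j-k)}.
\end{equation}

The third tool is a set of ballot estimates for a centred Gaussian random walk;
see \cite[Section 2]{CHL}. Fix $J>0$ and put
$g_j=J\min(j,k-j)^{1/3}$ for $0<j<k$. A bridge from $y$ to $y'$ in $k$ steps
stays above $-g_j$ with probability $\lesssim(1+y_+)(1+y'_+)/k$. If
$y,y'\in[1,2]$, it stays above $+g_j$ with probability $\gtrsim1/k$. A free
walk started at $1$ stays above $Jj^{1/3}$ for $k$ steps with probability
$\gtrsim k^{-1/2}$. Started at $L\ge1$, it stays positive with probability
$\lesssim Lk^{-1/2}$.

\medskip\noindent{\bf Lemma.} {\it Let $a\ge0$, $p>0$ and
$U_k=e^{-(2d+2\varphi/p)k}\,T_k(2a)$. For $n\ge1$, with constants that may
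also depend on the radius of $D$,}
\begin{equation}\label{real}
\E U_n^{p/2}\asymp n^{\kappa},\qquad
\E\Big(\sum_{k=0}^nU_k\Big)^{p/2}\asymp n^{\kappa'} .
\end{equation}

Several of these estimates are known on trees or in Euclidean space
\cite{HS,AS,Mad,KW,BK}. We need all of them, uniformly over our class of
spaces, so we give a proof. It uses the barrier and change of measure methods
of \cite{HS,AS,BDZ}.

Write $\beta=2a$, $\mu=p/2$ and $U_k=e^{-vk}T_k(\beta)$. The table gives
$v=d+\beta^2/2$ in rows 1--4, $v=\beta\beta_c$ in rows 3--6, and
$v=\mu\beta^2/2+d/\mu$ in rows 2, 4, 6, 7. We have
\[
\sum_{x\in N_k}\E\big(e^{\beta X_k(x)-vk}\big)^r\asymp e^{\Lambda(r)k},
\qquad\Lambda(r)=d+r^2\beta^2/2-rv .
\]
Row 4 and the case $\beta=0$ follow from first moments.

In row 7, $\Lambda(\mu)=0$. Subadditivity of $y^\mu$ gives both upper bounds
when $\mu\le1$, and superadditivity gives both lower bounds when $\mu\ge1$.
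When $\mu>1$ we have $\Lambda(1)=(\mu-1)(d/\mu-\beta^2/2)<0$. In (\ref{double})
we then get $\tilde\omega_k\lesssim e^{-vk}$ for $\sum_kU_k$, and
$\tilde\omega_k=e^{-vk+\Lambda(1)(n-k)}$ for $U_n$. So both upper bounds
reduce to those for $(2\beta,2v,\mu/2)$, which is again in row 7. After
finitely many steps the exponent is at most 1.

In row 2, (\ref{double}) bounds $\E U_n^\mu$ by the row 7 moment of the sum at
$(2\beta,2v,\mu/2)$, which is $O(n)$. In row 1 choose $\mu'$ with
$\max(\mu,\beta_c/\beta)<\mu'<\beta_c^2/\beta^2$. Then $(2\beta,\mu'/2)$ is in
row 7, and $\Lambda(\mu')<0$. Hence (\ref{double}) produces a geometrically
convergent sum, and $\E U_n^{\mu'}\lesssim1$. Since $\E U_n\asymp1$,
H\"older's inequality gives $\E U_n^\mu\asymp1$.

In rows 1 and 2 the upper bound for $\sum_kU_k$ follows from Minkowski's
inequality, applied in row 1 with exponent $\mu'$. In row 1 the matching lower
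bound follows from the first moment and H\"older's inequality. The lower bounds
of row 2 are postponed to the proof of Theorem 1.

We next prove the upper bounds in rows 3, 5, 6, where $\mu<1$. Put
$\theta=\beta/\beta_c\ge1$. Join each point of $N_k$ to a point of $N_{k-1}$
within distance $e^{1-k}$. Put independent standard Gaussians on these links,
and let $B_j$ be their partial sums along a path. The covariance of this tree
field is at most (\ref{cov}) plus a constant. By Kahane's inequality it
suffices to prove the upper bounds for the tree field.

The weight of a point of $N_k$ is $e^{-\theta V_k}$, where
$V_j=\beta_c^2j-\beta_cB_j$. Under $d\hat\Prob=e^{dk-V_k}d\Prob$, $V$ is a
centred walk. The expected sum of a function $\Phi\ge0$ over the paths of
length $k$ is $\lesssim\hat\E[e^{V_k}\Phi]$.

Let $\theta=1$ and $L\ge1$. Summing over the first crossing time shows that
some path goes below $-L$ with probability $\lesssim e^{-L}$. The remaining
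paths contribute $\lesssim Lk^{-1/2}$ to $\E U_k$. Hence $\sqrt n\,U_n$ and
$n^{-1/2}\sum_{k\le n}U_k$ exceed $e^L$ with probability $\lesssim Le^{-L}$.
This gives both upper bounds of row 3.

For $\theta>1$ use the barrier $h_j-L$, where
$h_j=\frac32\ln\frac{n+1}{n-j+1}$. For $j\le k\le n$ we have
$0\le\frac jkh_k-h_j\le\frac32\ln(1+\min(j,k-j))$, so the ballot estimates
apply. The probability that some path crosses the barrier is
\[
\lesssim\sum_{k=1}^n\frac Lk\,\hat\E[e^{V_k};V_k<h_k-L]
\lesssim Le^{-L-\delta L^2/n}\sum_{k=1}^n\frac{e^{h_k}}{k^{3/2}}
\lesssim Le^{-L-\delta L^2/n}.
\]
The paths that do not cross it contribute to $\E U_n$ at most
\[
\frac{CL}{n^{3/2}}\,e^{(\theta-1)(L-h_n)}\int_0^\infty(1+y)\,
e^{-(\theta-1)y-(L-h_n-y)^2/(2\beta_c^2n)}\,dy .
\]
Split the integral at $y=L/2$ and use Markov's inequality. This gives
\begin{equation}\label{tail}
\Prob\big(n^{3\theta/2}U_n>e^{\theta L}\big)\lesssim
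Le^{-L}\big(e^{-\delta L^2/n}+e^{-\delta L}\big).
\end{equation}
Integrating, we get $\E U_n^\mu\lesssim n^{-3\mu\theta/2}$ for $\mu\theta<1$,
and $\E U_n^\mu\lesssim n^{-1/2}$ for $\mu\theta=1$. Subadditivity gives the
upper bound for $\sum_kU_k$ in row 6. It also gives it in row 5 when
$\mu\theta>2/3$, and Jensen's inequality extends this to smaller $\mu$.

We now prove the lower bounds for $\mu<1$ in rows 3, 5, 6, 7, working with $X$
itself. Let $R$ be either $\sum_{l\le n}U_l$ or $U_n$. Fix $k\le n$, with $k=n$
in the second case, and fix $x\in N_k$. To a point $y\in N_l$ assign the
integer part $j$ of $\min\{l,k,\ln_+(1/\rho(x,y))\}$. Replace $X_l(y)$ by
$B_j+\tilde X_l(y)-\tilde X_j(y)$, where $B$ is a standard Gaussian walk and
$\tilde X$ is an independent copy of $X$. In particular $X_k(x)$ becomes $B_k$.

This replacement changes all covariances by $O(1)$. Indeed, take two points
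with labels $j\le j'$, and let $\tau$ be their covariance (\ref{cov}). The new
covariance is $j+(\tau-j')_++O(1)$. The triangle inequality gives
$\tau\ge j-C$, and it gives $\tau\le j+C$ when $j'>j+C$. So the new covariance
is $\tau+O(1)$.

By the Cameron--Martin formula and Kahane's inequality, the replacement changes
$\E[e^{\beta X_k(x)}R^{\mu-1}]$ by a bounded factor. It turns $R$ into
$\sum_{j\le k}e^{Y_j}R_j$, where $Y_j=\beta B_j-vj$ and the $R_j$ are
independent of $B$. Each $R_j$ is bounded by a sum of the same type as $R$, of
depth $n-j$, over a bounded ball in the system rescaled at level $j$. Suppose
that the upper bounds give $\E R_j^r\lesssim\epsilon_j$ for some $0<r\le1$.
Jensen's inequality conditional on $B$, and subadditivity, yield
\begin{equation}\label{spine}
\E[U_kR^{\mu-1}]\gtrsim
e^{dk}\,\E\Big[e^{Y_k}\Big(\sum_{j\le k}\epsilon_je^{rY_j}\Big)^{(\mu-1)/r}\Big].
\end{equation}

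In rows 6 and 7 take $R=\sum_{l\le n}U_l$ and $r$ slightly below $\mu$. Then we
can take $\epsilon_j=1$. In row 6 this is the upper bound of row 5, and in row
7 it follows from $\Lambda(r)<0$. Tilt the measure by $e^{dk+\mu Y_k}$. The
right side of (\ref{spine}) becomes the mean of
$(\sum_ie^{-r(Y_k-Y_{k-i})})^{(\mu-1)/r}$. The reversed walk $Y_k-Y_{k-i}$ has
drift $\Lambda'(\mu)$, which is zero in row 6 and positive in row 7. It stays
above $i^{1/3}-C$ with probability $\gtrsim k^{-1/2}$ and $\gtrsim1$
respectively. Thus $\E[U_kR^{\mu-1}]\gtrsim k^\kappa$. Both lower bounds
follow, because $U_n^\mu\ge U_nR^{\mu-1}$ and $R^\mu=\sum_kU_kR^{\mu-1}$.

In rows 3 and 5 take $R=U_n$, $r=\mu$ and $\epsilon_j=(1+n-j)^\kappa$. Since
$Y=-\theta V$, (\ref{spine}) reads
\[
\E U_n^\mu\gtrsim\hat\E\Big[e^{-(\theta-1)V_n}
\Big(\sum_{j\le n}(1+n-j)^\kappa e^{-\mu\theta V_j}\Big)^{1-1/\mu}\Big].
\]
For $\theta=1$, restrict to the event that $V_j\ge j^{1/3}-C$ for all $j$. It
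has probability $\gtrsim n^{-1/2}$. For $\theta>1$, restrict to the event that
$V_n\in[h_n,h_n+1]$ and $V_j\ge h_j+\min(j,n-j)^{1/3}-C$ for all $j$. It has
probability $\gtrsim n^{-3/2}$. On either event the inner sum is
$\lesssim n^\kappa$, and we obtain $\E U_n^\mu\gtrsim n^\kappa$. The lower
bound for $\sum_kU_k$ follows in row 3 from the reverse Minkowski inequality,
and in row 5 from the term $k=0$. This proves the Lemma, apart from the lower
bounds of row 2.

We turn to complex temperature and prove Theorem 1. By the Lemma, the $k$th
term of $S_n$ has a moment of order $p/2$ comparable to
$(1+k)^\kappa e^{\varphi k+\varphi_0(n-k)}$. Summing a geometric series, or
using the second estimate in (\ref{real}), we find
\begin{equation}\label{S}
\E S_n^{p/2}\asymp n^\kappa e^{\varphi n},\quad n^{\kappa'}e^{\varphi_0n},\quad
e^{\varphi_0n}\qquad\text{for}\qquad
\varphi>\varphi_0,\quad\varphi=\varphi_0,\quad\varphi<\varphi_0 .
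\end{equation}
Together with (\ref{upper}) this gives the upper bound in (\ref{main}) for
$a\le\beta_c$. Note that $\varphi>\varphi_0$ when $a=\beta_c$ and $b\neq0$. For
$a>\beta_c$ use instead $|Z_t|\le\int|f|e^{aX_t}d\nu$, and apply the Lemma at
$(a/2,2p)$. This point is in the same row as $(a,p)$ and has the same $\kappa$,
and $\varphi(a/2,2p)+pd=\varphi(a,p)$.

For the lower bound we must exclude further cancellation inside $H_s$. The idea
is to test each layer of noise against the field as it was $L$ layers earlier.
That field is nearly constant over the range of the kernel.

Let $L$ be a large integer and $w_u=W_{\lfloor u\rfloor-L}$. Let $I$ be either
$[L,n-L]$ or $[n-L-1,n-L]$. Put $z_u(y)=\int K_u(x,y)w_u(x)\nu(dx)$ and
\[
\mathcal A_u=\|z_u\|^2,\qquad
\mathcal B_u=e^{-du}\!\int|w_u|^2d\nu,\qquad
\mathcal D_u=\iint_{\rho(x,y)\le e^{-u}}\!|w_u(x)-w_u(y)|^2\,\nu(dx)\,m(dy).
\]
Let $\mathcal A,\mathcal B,\mathcal D$ be their integrals over $u\in I$. Until
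$L$ is fixed, all constants are independent of it. The last condition in
(\ref{K}) gives
\[
\int z_u\bar w_u\,dm=\ell_u\int|w_u|^2d\nu+
\iint K_u(x,y)\,w_u(x)\,\big(\bar w_u(y)-\bar w_u(x)\big)\,\nu(dx)\,m(dy).
\]
The lower bound on the $\nu$-measure of balls gives
$\|w_u\|^2\le Ce^{du}(\mathcal B_u+\mathcal D_u)$. By Cauchy--Schwarz,
$\mathcal B_u\le C\sqrt{\mathcal A_u(\mathcal B_u+\mathcal D_u)}
+C\sqrt{\mathcal B_u\mathcal D_u}$. Therefore
\begin{equation}\label{ABD}
\mathcal B\le C_1(\mathcal A+\mathcal D).
\end{equation}

We show that $\mathcal D$ is small. Put $\eta=e^{-\alpha L/2}$ and
$s=\lfloor u\rfloor-L$. For $\rho(x,y)\le e^{-u}$ let
$Q=(X_s(x)-X_s(y))/\eta$. By (\ref{K}), $Q$ has bounded variance, and bounded
covariance with every $X_{s'}(x')$. Also $|f(x)-f(y)|\le C\eta$. The variances
of $X_t-X_s$ at $x$ and at $y$ differ by at most
$C\int_0^\infty\min\{(e^r\rho(x,y))^\alpha,e^{-\alpha r}\}dr\le C\eta$. Hence
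\[
|w_u(x)-w_u(y)|^2\le C\eta^2e^{(a^2-b^2)(t-s)}
\big(e^{2aX_s(x)+CQ}+e^{2aX_s(x)-CQ}\big),
\]
and the left side vanishes unless $x$ is within distance 1 of the support of
$f$. The fields $2aX_s(x)\pm CQ$, indexed by $(u,x,y)$, have the covariance of
$2aX_s(x)$ up to $O(1)$. So Kahane's inequality removes $Q$. Integration over
$y$ then leaves $C\eta^2$ times the expression $\mathcal B$, with $|f|^2$
replaced by the indicator of a ball.

On the other hand $|f|\ge1/(2A)$ on some ball of radius $\delta$. By the Lemma
and (\ref{S}), these two balls give moments of the same order. Thus
$\E\mathcal D^{p/2}\le C\eta^p\,\E\mathcal B^{p/2}$. On the event
$\mathcal A<\mathcal B/(2C_1)$, (\ref{ABD}) gives $\mathcal B\le2C_1\mathcal D$.
We can therefore fix $L$ so that
\begin{equation}\label{good}
\E\big[\mathcal B^{p/2};\,\mathcal A\ge\mathcal B/(2C_1)\big]
\ge\tfrac12\,\E\mathcal B^{p/2}.
\end{equation}

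First let $p>1$ and $I=[L,n-L]$. We use Stein's inequality \cite{St}: for an
increasing sequence of $\sigma$-fields $\mathcal G_j$, random vectors $Y_j$ in
a Hilbert space and $1<p<\infty$,
\[
\E\Big(\sum_j\|\E[Y_j|\mathcal G_j]\|^2\Big)^{p/2}\lesssim
\E\Big(\sum_j\|Y_j\|^2\Big)^{p/2}.
\]
Take $Y_j=(H_u)_{j\le u<j+1}$ and $\mathcal G_j=\F_{j-L}$, and note that
$\E[H_u|\F_{\lfloor u\rfloor-L}]=\gamma z_u$. The lower BDG inequality, Stein's
inequality and (\ref{good}) give
\begin{equation}\label{lower}
\E|Z_t|^p\gtrsim\E\Big(\int_0^t\|H_u\|^2du\Big)^{p/2}\gtrsim
\E\mathcal A^{p/2}\gtrsim\E\mathcal B^{p/2}\asymp\E S_n^{p/2}.
\end{equation}

The derivation of (\ref{lower}) did not use $b\ne0$, and it used the Lemma only
in the row containing $(a,p)$. This lets us complete row 2. For $(\beta,\mu)$
in that row, apply (\ref{lower}) with $\gamma=\beta$, $p=\mu$, $\nu=m$ and
$f\ge0$ supported in $D$. The point $(a,p)=(\beta,\mu)$ lies in row 7 and has
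$\varphi=\varphi_0$. So (\ref{lower}) gives $\E U_n^\mu\gtrsim n$. Next write
the $U_k$ as integrals against $m$, and condition the terms with $k\ge n/2$ on
$\F_{\lfloor n/2\rfloor}$. Jensen's inequality gives
$\E(\sum_kU_k)^\mu\gtrsim n^\mu\cdot n$. The Lemma is now proved, and so is
Theorem 1 for $p>1$.

Now let $p\le1$, $I=[n-L-1,n-L]$ and $\mathcal G=\F_{n-2L-1}$. Both
$\mathcal A$ and $\mathcal B$ are $\mathcal G$-measurable. Let $Z'$ be a copy
of $Z_t$ that is conditionally independent given $\mathcal G$. The It\^o
isometry and Jensen's inequality give
$\E[|Z_t-Z'|^2|\mathcal G]\ge2|\gamma|^2\mathcal A$. Only boundedly many layers
remain after $\mathcal G$, so the BDG and Minkowski inequalities give
$\E[|Z_t-Z'|^4|\mathcal G]\lesssim\mathcal B^2$. On the event in (\ref{good}),
H\"older's inequality therefore yields
$\E[|Z_t-Z'|^p|\mathcal G]\gtrsim\mathcal B^{p/2}$. Hence
$\E|Z_t|^p\gtrsim t^\kappa e^{\varphi t}$, which settles the first case of
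(\ref{main}).

In the other two cases $a<\beta_c$, so $p_*>1$. We already know that
$\E|Z_t|^r\asymp\sigma_t^r$ for all $r\in(1,p_*)$. H\"older's inequality with
two such exponents extends the lower bound to $p\le1$. Theorem 1 is proved.

We now consider negative replica numbers and prove Theorem 2. If $\xi$ is a
centred Gaussian variable with variance $\asymp1$, then
\begin{equation}\label{osc}
\big|\E e^{i\re(we^{\gamma\xi})}\big|\le C|w|^{-1/2},\qquad w\in\mathbb C.
\end{equation}
To see this, put $z=we^{\gamma\xi}$. The first two derivatives of the phase are
$\re(\gamma z)$ and $\re(\gamma^2z)$. As $\gamma$ is not real, one of them has
modulus $\gtrsim|z|$. Each unit interval thus splits into boundedly many pieces
on which van der Corput's lemma applies. Summing against the Gaussian density
gives (\ref{osc}).

Write $\lambda=\sigma_t|\zeta|$, which we may assume large. Condition on
$\F_{t-1/A}$ and apply (\ref{osc}) at $4N$ atoms where $|f|\ge1/(2A)$. Taking
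lognormal moments bounds the left side of (\ref{char}) by
$e^{C'_Nt}\lambda^{-2N}$. This proves (\ref{char}) for $\lambda\ge e^{C'_Nt}$.

For smaller $\lambda$ we use many separated regions. On a tree one would
factorize over subtrees, as in \cite{Liu}. Here a differencing step replaces
that factorization. Let $l=\lfloor\varepsilon\ln\lambda\rfloor$ and $k=2l$,
where $\varepsilon=\varepsilon(N)$ is small enough that $k+2\le t/2$. Choose
$\asymp e^{dl}$ points $x_j$ with $|f(x_j)|\ge1/(2A)$, at mutual distances
greater than $5e^{-l}$.

Let $\xi_j$ and $\xi_j'$ be the integrals of $\Xi$, normalized to unit
variance, over $B(x_j,3e^{-k})\times[k,k+1]$ and
$B(x_j,e^{-k})\times[k+1,k+2]$. For $s\ge k+2$,
\[
X_s=X'_s+\sum_j(\xi_j\psi_j+\xi'_j\psi'_j),
\]
where $X'$ is independent of all $\xi_j,\xi_j'$ and the functions
$\psi_j,\psi_j'$ are deterministic. By (\ref{K}), $\psi_j$ vanishes outside
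$B(x_j,4e^{-k})$ and equals a constant $\tau_j\asymp1$ on
$D_j=B(x_j,2e^{-k})$. The function $\psi_j'$ vanishes outside $D_j$, has
bounded H\"older norm in the metric $e^k\rho$, and satisfies
$\psi'_j(x_j)\asymp1$.

Given $X'$, $Z_t$ is a constant plus a sum of independent terms
$F_j(\xi_j,\xi_j')$. Let $\xi_j''$ be an independent copy of $\xi_j'$. Since
$\psi_j$ is constant on the support of $\psi_j'$,
\[
F_j(\xi_j,\xi_j')-F_j(\xi_j,\xi_j'')=e^{\gamma\tau_j\xi_j}\Delta_j,\qquad
\Delta_j=\int fe^{\gamma X'_t}
\big(e^{\gamma\xi_j'\psi_j'}-e^{\gamma\xi_j''\psi_j'}\big)\,d\nu,
\]
and $\Delta_j$ does not involve $\xi_j$. The Cauchy--Schwarz inequality in
$\xi_j$ gives
\[
\big|\E[e^{i\re(\zeta F_j)}|X']\big|^2\le
\E\big[\exp\{i\re(\zeta\Delta_je^{\gamma\tau_j\xi_j})\}\,\big|\,X'\big].
\]
Integrate over $\xi_j$ by (\ref{osc}), multiply over $j$ and average over $X'$.
We obtain
\begin{equation}\label{prod}
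\big|\E e^{i\re(\zeta Z_t)}\big|^2\le
\E\prod_j\min\{1,C|\zeta\Delta_j|^{-1/2}\}.
\end{equation}

Given $\F_l$ the $\Delta_j$ are independent, because $\Delta_j$ uses the later
noise only in $B(x_j,2e^{-l})$. In what follows, H\"older seminorms have
exponent $\alpha/2$ and are taken on $D_j$ in the metric $e^k\rho$. Call $X_l$
good if, for every $j$, we have $a|X_l(x_j)|\le\frac14\ln\lambda$ and the
seminorm of $X_l$ is at most 1. The increments of $X_l$ on $D_j$ have standard
deviation $\lesssim e^{-\alpha l}(e^k\rho)^\alpha$. By chaining and Gaussian
concentration, $X_l$ fails to be good with probability
\[
\lesssim e^{dl}\big[\exp(-\delta\ln^2\!\lambda/l)+\exp(-\delta e^{2\alpha l})\big].
\]
For small $\varepsilon$ this is at most $C_N\lambda^{-2N}$.

Suppose that $X_l$ is good. With conditional probability at least $\delta$, all
of the following hold. The field $X'_{k+2}-X_l$ has modulus at most $Cl$ at
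$x_j$, and its seminorm is at most $C$. The variables $\xi_j',\xi_j''$ are
bounded by $C$, and
$|e^{\gamma\xi_j'\psi_j'(x_j)}-e^{\gamma\xi_j''\psi_j'(x_j)}|\ge\delta$. In
that case
\[
f_j=f\,e^{\gamma(X'_{k+2}-X'_{k+2}(x_j))}
\big(e^{\gamma\xi_j'\psi_j'}-e^{\gamma\xi_j''\psi_j'}\big)
\]
is an admissible weight for the system rescaled at level $k+2$, with exponent
$\alpha/2$ and a constant that does not depend on $j,l,t$. Moreover
\[
\Delta_j=e^{\gamma X'_{k+2}(x_j)}\int f_j\,e^{\gamma(X_t-X_{k+2})}\,d\nu .
\]
Apply (\ref{PZ}) to this integral, and use
$\sigma_{t-k-2}\ge e^{-Cl}\sigma_t$. With conditional probability bounded
below, we get $|\zeta\Delta_j|\ge\lambda^{3/4}e^{-Cl}$. This is at least
$\lambda^{1/2}$ for small $\varepsilon$. Each factor in (\ref{prod}) therefore
has conditional mean at most $1-\delta$. So (\ref{prod}) is at most
$\exp(-\delta e^{dl})+C_N\lambda^{-2N}$, which proves (\ref{char}).

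Fourier inversion with $N=3$ bounds the density of $Z_t/\sigma_t$. This gives
$\E|Z_t|^p\lesssim\sigma_t^p$ for $-2<p<0$. The reverse bound follows from
Theorem 1 and Jensen's inequality.

It remains to treat $p\le-2$. The values of $X_t$ at the atoms where $f\ne0$
have a positive continuous joint density. Divide these atoms into three groups,
$j=0,1,2$. On group $j$ consider the configuration
$X_t(x)=y_j-\arg f(x)/b$, with $0\le\arg f<2\pi$. Then
$Z_t=\sum_jM_je^{\gamma y_j}$, where $M_j>0$. Each atom contributes
$O(e^{-dt})$ to its $M_j$, and $\sum_jM_j\asymp1$. So we can choose the groups
with $M_j$ proportional to $e^{-2\pi ja/(3b)}$, up to an error $O(e^{-dt})$.

Without this error the sum vanishes at $y_j=2\pi j/(3b)$, and its derivative in
$(y_1,y_2)$ has real rank two there. For large $t$ the inverse function theorem
gives a nearby zero of $Z_t$ with the same rank. The density of $Z_t$ is
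therefore bounded below near the origin, and $\E|Z_t|^p=\infty$ for $p\le-2$.
Theorem 2 is proved.

We apply these results to the string. Take a surface of genus $h$ and constant
curvature, with matter central charge $c$. After integration over the zero
mode, the partition function considered in \cite{S00,S03} is proportional to
$\E Z_t^{\mu_h}$. Here $f=1$, $d=\beta_c=2$ and
\begin{equation}\label{string}
\gamma=\frac{\sqrt{25-c}-\sqrt{1-c}}{\sqrt6},\qquad
\mu_h=(1-h)\Big(1+\frac4{\gamma^2}\Big).
\end{equation}
For $1<c<25$ we have $a^2=(25-c)/6$ and $a^2+b^2=4$, and the table gives
$\varphi>\varphi_0$ for every $p>0$. For the principal branch,
$|Z_t^{\mu_h}|\asymp|Z_t|^p$ with $p=\re\mu_h=(1-h)(25-c)/12$. The typical size
of $Z_t$ is
\begin{equation}\label{sigma}
\sigma_t=t^{-3a/4}e^{2(a-1)t}\ \ (1<c<19),\qquad
\sigma_t=t^{-1/4}\ \ (c=19),\qquad
\sigma_t=e^{(a^2-1)t}\ \ (19<c<25).
\end{equation}
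So the transition at $c=19$ predicted in \cite{S00} takes place for the 2d
field itself.

For $h\ge2$ and a lattice cutoff, Theorem 2 shows that the functional integral
converges absolutely if and only if
\begin{equation}\label{genus}
(h-1)(25-c)<24 .
\end{equation}
In that case $\E|Z_t^{\mu_h}|\asymp\sigma_t^p$. The boundary of (\ref{genus})
meets $c=19$ at $h=5$, the special point noted in \cite{S03}.

On the sphere $p=a^2/2$, so $p>p_*$ exactly when $a^3>4$. The absolute integral
therefore has a further transition, at
\begin{equation}\label{cstar}
c_*=25-6\cdot4^{2/3}\approx9.88 .
\end{equation}
It is in the correlated phase for $1<c<c_*$, and it is of order $\sigma_t^p$
for $c_*<c<25$. In \cite{S00,S03} the sphere is placed in the correlated phase
throughout, by analytic continuation in the replica number. That statement
concerns the oscillating average $\E Z_t^{\mu_h}$, for which our results give
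only an upper bound.

The size of this oscillating average remains open. So does the extension of
Theorem 2 from a lattice to a smooth cutoff. For absolute moments of the
exponential interaction, the ultrametric space reproduces the logarithmically
correlated Euclidean field up to a bounded factor, in two dimensions and in
every other dimension.

\end{document}
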